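\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ns}{\slashed{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Nucleon Generalized Parton Distributions with Composite Diquarks and a Resolved Pion Cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the unpolarized generalized parton distributions (GPDs) of the nucleon at nonzero skewness in a covariant quark--diquark approach.
The scalar and axial-vector diquarks are composite, and the pion cloud of each constituent quark is resolved into quarks and antiquarks.
All contributions, including the crossed channel part of the convolution, are reduced to Feynman parameter integrals of elementary functions and the pion double distribution.
We show that the GPDs obey polynomiality, are continuous at $x=\pm\xi$, and satisfy the quark number, momentum and angular momentum sum rules exactly.
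For the D-term of the dressed quark we derive $D_Q(0)=-\frac43(1-Z)+\frac12(\kappa_U+2\kappa_D)<-\frac43(1-Z)$, where $Z$ is the bare core probability and $\kappa_{U,D}$ are the anomalous magnetic moments.
This relation is independent of the coupling, the pion mass and the shape of the regulator on the pion line.
It fixes the pion cloud contribution to the nucleon D-term in units of the scalar charge.
Finally, the crossed channel diquark term omitted in a recent calculation drops out of the Compton form factor as $\xi\to0$, whereas the pion cloud leaves a finite constant.
\end{abstract}

\maketitle

\section{Introduction}

How the charge, momentum and spin of the nucleon are shared among its constituents is a basic question of nonperturbative QCD.
Elastic form factors locate the quarks in the transverse plane, and parton distribution functions (PDFs) give their longitudinal momenta.
Generalized parton distributions (GPDs) correlate the two~\cite{GPD,Diehl}.
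Their moments also contain the gravitational form factors, and with them the quark angular momentum and the D-term~\cite{PS}.

In experiment, GPDs enter deeply virtual Compton scattering through the Compton form factors (CFFs); see Ref.~\cite{Guo} for the present status.
The real part of a CFF involves the ERBL region $|x|<|\xi|$, which PDFs do not constrain.
A model of this quantity must respect polynomiality.
It must also be continuous at $x=\pm\xi$, since a jump there makes the CFF diverge.

On the theoretical side, covariant GPDs are known analytically for pointlike diquarks~\cite{TDM,HM}.
Freese and Clo\"et included composite diquarks through a complete convolution that preserves polynomiality and the sum rules~\cite{FC}.
Their calculation has no pion loops, and its GPDs jump at $x=\pm\xi$ at the model scale.
Meson clouds have been added at the hadron level~\cite{PB,Gao}.
In particular, Gao \emph{et al.} included the generalized distribution amplitude (GDA) term needed for polynomiality, but kept only the diagrams in which the meson is struck~\cite{Gao}.
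Composite constituent quarks have been modeled phenomenologically~\cite{SV}, and the chiral quark soliton model gives a complementary description at large $N_c$~\cite{Mina}.
In quark--diquark models, pion loops on the quarks have been calculated for form factors~\cite{CBT,WFD}.
A recent Faddeev calculation without them attributes its underestimate of $|D|$ to the missing meson cloud~\cite{Cheng}.

The closest work is that of Zhang, Fu, Wang and Dong~\cite{Zhang}, who calculated the nucleon GPDs with composite diquarks and represented the cloud by a multiplicative vertex correction.
They left two problems open.
First, the GDA term was dropped from the convolution, so polynomiality holds only approximately.
Second, the partons inside the dressed quark were not resolved, so there are no antiquarks and no reliable D-term.
Here we solve both problems analytically.
We also include the interaction currents that turn the sum rules into identities.
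To our knowledge, neither a quark--diquark calculation with all of these properties nor the D-term relation of Eq.~\eqref{eq:main} has been given before.

Section~\ref{sec:def} fixes the notation.
Section~\ref{sec:model} gives the model, the convolution formula and the pion cloud.
Section~\ref{sec:res} establishes the properties of the GPDs and derives the results for the D-term and the CFF.
Section~\ref{sec:sum} summarizes the results and their limitations.

\section{Formal Definitions}
\label{sec:def}

\subsection{Kinematics and GPD Definitions}

Let $p_1$ and $p_2$ be the incoming and outgoing momenta, with $P=(p_1+p_2)/2$, $q=p_2-p_1$ and $t=q^2\le0$.
The lightlike vector $n$ satisfies $n\cdot P=1$ for the nucleon, and $n\cdot q=-2\xi$.
We integrate the GPDs against a test function $\phi$,
\begin{equation}
 \int dx\,\phi(x)\,\bar u_2\Big[H^I\ns+E^I\frac{i\sigma^{nq}}{2M}\Big]u_1=\bar u_2\,\cN^I[\phi]\,u_1 .
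\end{equation}
Here $\cN^I[\phi]$ is the sum of all diagrams with the operator vertex $\ns\,\phi(n\cdot k)$, and $k$ is the average momentum of the struck quark.
The labels $I=0,1$ denote $u+d$ and $u-d$ in the proton.
For a fermion of mass $m$ whose average momentum has the projection $y$ on $n$, the Gordon identity between spinors reads
\begin{equation}
 \frac ym=\ns-\frac{i\sigma^{nq}}{2m}.
 \label{eq:gordon}
\end{equation}

\subsection{Local and Compton Form Factors}

The choice $\phi=1$ gives the Dirac and Pauli form factors $F_{1,2}(t)$, and $\phi=x$ gives
\begin{equation}
 \cN^0[x]=A(t)\,\ns+B(t)\frac{i\sigma^{nq}}{2M}+\frac{\xi^2}{M}D(t).
 \label{eq:gff}
\end{equation}
The sum rules are $N_u=2$, $N_d=1$, $A(0)=1$ and $B(0)=0$.
The last two imply $J=\frac12$.
The leading order CFFs $\mathcal H^I$ follow from $\phi=C$, where
\begin{equation}
 C(x)=\frac1{\xi-x-i\epsilon}-\frac1{\xi+x-i\epsilon}.
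\end{equation}

\section{Theoretical Framework}
\label{sec:model}

\subsection{Covariant Quark--Diquark Approach}

We use the model of Ref.~\cite{Zhang}.
The quark and diquark propagators are $(\slashed k+m)/(m^2-k^2)$, $1/(m_D^2-k^2)$ and $-g^{\mu\nu}/(m_D^2-k^2)$.
The nucleon vertices are $1$ and $\gamma^\mu\gamma_5$, and the diquark vertices are $\gamma_5$ and $\gamma^\mu$.
At each of these vertices, a constituent of mass $m_i$ carries the factor $\Delta/(m_R^2-k^2)$, where $\Delta=m_R^2-m_i^2$.
A denominator $1/(m_i^2-k^2)$ multiplied by one or two such factors equals $\int_0^\infty dT\,e^{T(k^2-m_i^2)}$ with the respective weight
\begin{equation}
 v(T)=1-e^{-\Delta T},\qquad w(T)=1-(1+\Delta T)e^{-\Delta T}.
 \label{eq:vw}
\end{equation}

Every loop below is a triangle with spectator momentum $l$ and active momenta $k_{1,2}=p_{1,2}-l$.
We denote the proper times of $k_1$, $k_2$ and $l$ by $T_1$, $T_2$ and $T_3$.
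Table~\ref{tab:N} lists the numerators, with
\begin{equation}
 \cA=(\slashed k_2+m)\,\Gamma\,(\slashed k_1+m).
\end{equation}
The vertex $\Gamma$ of the struck constituent is a sum of $l$-independent matrices or tensors, each multiplied by a function $\psi(n\cdot k)$.

\begin{table}[h]
\caption{Numerators $N$ of the quark--diquark loops.}
\label{tab:N}
\begin{ruledtabular}
\begin{tabular}{llll}
Parent & Struck line & Scalar channel & Axial-vector channel\\ \hline
Nucleon & quark & $\cA$ & $-\gamma^\mu\gamma_5\,\cA\,\gamma_\mu\gamma_5$\\
Nucleon & diquark & $(\slashed l+m)\Gamma$ & $\gamma_\mu\gamma_5(\slashed l+m)\gamma_\nu\gamma_5\,\Gamma^{\mu\nu}$\\
Diquark & quark & $\mathrm{tr}[\cA(\slashed l+m)]$ & $\mathrm{tr}[\gamma^\mu\cA\gamma^\nu(\slashed l-m)]$
\end{tabular}
\end{ruledtabular}
\end{table}

The impulse approximation of Ref.~\cite{Zhang} has the weight
\begin{equation}
 W_{\rm imp}=v(T_1)\,v(T_2)\,w(T_3).
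\end{equation}
It omits the currents generated by the vertex functions.
We restore them with the gauge technique~\cite{DW}.
By Eq.~\eqref{eq:vw}, a line with both of its vertex factors is a linear combination of free propagators with masses $\mu=m_i,m_R$ and of a derivative with respect to $\mu^2$.
For a quark, this uses
\begin{equation}
 \frac{\slashed k+m}{\mu^2-k^2}=\sum_\pm\frac12\Big(1\pm\frac m\mu\Big)\frac1{\pm\mu-\slashed k}.
\end{equation}
We insert $\Gamma$ into each free propagator.
For a quark, the numerator becomes $\cA+(\mu^2-m^2)\Gamma$.
The result is the conserving weight
\begin{equation}
 W_{\rm con}=w(T_1+T_2)\,w(T_3),
\end{equation}
supplemented, for a struck quark, by a term with $\cA\to-\Gamma$ and weight $w'(T_1+T_2)\,w(T_3)$.
Each self-energy carries one constant, fixed by unit residue at the pole of the parent.
With $W_{\rm imp}$ the constant is fixed by the charge instead.
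We use $W_{\rm con}$ unless stated otherwise.

\subsection{Convolution Formula}

Consider a parent of mass $M_0$ and average momentum $P$, with $y=n\cdot P$.
Let $m_1$ and $m_2$ be the active and spectator masses.
Following the standard derivation of double distributions~\cite{Rad}, we set $(T_1,T_2,T_3)=T(a,b,\beta)$ with $a+b+\beta=1$, and shift $l=ap_1+bp_2+L$.
The exponent becomes $T(L^2-S)$, and $n\cdot k=z-n\cdot L$, where
\begin{equation}
 S=(1-\beta)m_1^2+\beta m_2^2-\beta(1-\beta)M_0^2-ab\,t,\qquad
 z=\beta y+\alpha\xi,\qquad \alpha=b-a .
 \label{eq:Sz}
\end{equation}
For $M_0<m_1+m_2$, $S$ is positive on the closed triangle $a,b,\beta\ge0$, because
\begin{equation}
 S=[(1-\beta)m_1-\beta m_2]^2+\beta(1-\beta)[(m_1+m_2)^2-M_0^2]-ab\,t .
\end{equation}
With the measure $d^4l/(i\pi^2)$, the Gaussian integral applies $T^{-2}\exp(-\Box_L/4T)$ to $N\psi(z-n\cdot L)$ at $L=0$.
The factor $T^{-2}$ cancels the Jacobian.
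Since $n^2=0$, derivatives of $\psi$ arise only together with $n\cdot\partial_l$ acting on $N$.
The numerators are at most cubic in $l$, and the loop equals
\begin{equation}
 \int da\,db\,\Big\{\Big[I_0N-\tfrac14I_1\Box N\Big]\psi(z)
 +\Big[\tfrac12I_1\,n\cdot\partial N-\tfrac18I_2\,\Box\,n\cdot\partial N\Big]\psi'(z)\Big\}_{l=ap_1+bp_2},
 \label{eq:master}
\end{equation}
where
\begin{equation}
 I_j=\int_0^\infty dT\,T^{-j}\,W(Ta,Tb,T\beta)\,e^{-TS}.
\end{equation}

No $\psi''$ term occurs for the vertices we need.
For $\Gamma=\ns$, $\cA$ is invariant under shifts of $l$ along $n$.
For $\Gamma=\sigma^{nq}$, it changes linearly, by a multiple of $\slashed k_2\ns-\ns\slashed k_1$.
This is even in the $\gamma$ matrices, so its trace with the shift of the spectator numerator vanishes.
The structure $\Gamma=1$ will appear only with constant $\psi$, and the numerators for a struck diquark are linear in $l$.

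The $I_j$ consist of rational functions and logarithms.
Writing $v=\Delta T\int_0^1ds\,e^{-s\Delta T}$ and $w=\Delta^2T^2\int_0^1ds\,s\,e^{-s\Delta T}$ shows that
\begin{equation}
 I_j=\beta^2\times\big\{ab,\ (1-\beta)^2,\ 1-\beta\big\}\times(\text{analytic on the closed triangle})
 \label{eq:smooth}
\end{equation}
for $W_{\rm imp}$, $W_{\rm con}$ and the $w'$ term, respectively.

As in Refs.~\cite{FC,Zhang}, the vertex of a composite constituent is reduced on its mass shell before it enters the next loop.
For an axial-vector diquark we drop $p_2^\mu$ and $p_1^\nu$.
This leaves the tensors $g^{\mu\nu}$, $n^\mu q^\nu$, $q^\mu n^\nu$, $q^\mu q^\nu$ and $n^\mu n^\nu$.
For a quark, the Dirac equation reduces the vertex to $\ns V(y)+G(y)/m$.
We continue it off shell as
\begin{equation}
 \Gamma=\ns\,(V+\tilde G)-\frac{i\sigma^{nq}}{2m}\,\tilde G+\frac{G(0)}m,\qquad
 \tilde G(y)=\frac{G(y)-G(0)}y .
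 \label{eq:reduce}
\end{equation}
The last term is the Polyakov--Weiss D-term~\cite{PW}.
It must keep the unit matrix, since applying Eq.~\eqref{eq:gordon} to it would create a pole at $y=0$.

Equation~\eqref{eq:master} holds for every real $y$.
The GDA term is the part $|y|<|\xi|$ of the next integration, so it needs no separate input and no dispersive continuation in $t$.
For example, with a bare quark vertex and $W=W_{\rm imp}$, the scalar diquark vertex in both regions is
\begin{equation}
 \psi_s(y)\propto\int da\,db\,\phi(z)\int dT\,e^{-TS}
 \big[2zm_D^2+(y-z)t+(y-\xi)\partial_{T_1}+(y+\xi)\partial_{T_2}+2z\,\partial_{T_3}\big]W .
\end{equation}
Here we expressed the trace through inverse propagators and integrated by parts.

Let $\mathcal Q_{s,a}$ be the nucleon loop with a struck quark.
Let $\mathcal D_{s,a}$ be the nucleon loop with a struck diquark, in which one of the two quarks is probed.
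The SU(6) flavor weights with mixing angle $\theta$~\cite{Zhang} give
\begin{align}
 \cN^0&=\big[\cos^2\theta\,(\mathcal Q_s+2\mathcal D_s)+\sin^2\theta\,(\mathcal Q_a+2\mathcal D_a)\big]\Gamma_0,\nonumber\\
 \cN^1&=\big[\cos^2\theta\,\mathcal Q_s+\tfrac13\sin^2\theta\,(4\mathcal D_a-\mathcal Q_a)\big]\Gamma_1 .
 \label{eq:nucleon}
\end{align}
The choice $\Gamma_I=\ns\phi$ defines the core, that is, the nucleon without a cloud.

\subsection{Resolved Pion Cloud}

We expand the chiral interaction $-m\bar q\,e^{i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi/f_\pi}q$ to second order and set $\lambda=m^2/(4\pi f_\pi)^2$.
The one-loop self-energy of the quark is
\begin{equation}
 \Sigma(p)=3\lambda\int\frac{d^4k}{i\pi^2}\,D_\pi(k)\Big[\frac{\slashed p-\slashed k-m}{m^2-(p-k)^2}+\frac1{2m}\Big].
\end{equation}
The second term is the $\pi\pi qq$ contact interaction required by chiral symmetry.
In this loop only the pion propagator $D_\pi$ is regulated, with the weight $w$.

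When the quark is struck, $N=\slashed l\ns\slashed l$ on shell and $W=w(T_3)$.
When the pion is struck, $N=\slashed l-m$ and $W=w(T_1+T_2)$, and we write $J_j$ for the corresponding $I_j$.
Equation~\eqref{eq:master} then gives the quark, pion and contact terms
\begin{align}
 Q[\phi]&=\int da\,db\,\Big\{\big[I_1-((1-\beta)^2m^2-ab\,t)I_0\big]\ns+2m(1-\beta)(y-z)I_0\Big\}\phi(z),\label{eq:Q}\\
 \Pi[\psi]&=\int da\,db\,\Big\{\tfrac12J_1\,\ns\,\psi'(z)-\beta mJ_0\,\psi(z)\Big\},\label{eq:Pi}\\
 \Pi_c[\psi]&=\frac1{4m}\int_{-1}^1d\alpha\,J_1\big|_{\beta=0}\,\psi(\alpha\xi).\label{eq:Pic}
\end{align}

The partons of the pion are described by a valence double distribution $h(\beta,\alpha,t)\ge0$ on $0\le\beta\le1-|\alpha|$.
It is even in $\alpha$ and smooth in $t$, with $\int h=1$ and $\int\beta h=\frac12$ at $t=0$.
When extended by zero, it is required to be Lipschitz in $\alpha$, with a constant that is integrable over $\beta$.
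An example is $h=\frac{45}2F_\pi(t)\beta^2[(1-\beta)^2-\alpha^2]/(1-\beta)$, whose PDF is $q_\pi(x)=30x^2(1-x)^2$.
The isoscalar and isovector vertices of the $\pi^+$ are
\begin{equation}
 \psi_0=\chi(y)+\chi(-y)-\chi(\xi)-\chi(-\xi),\qquad \psi_1=\chi(y)-\chi(-y),
 \label{eq:pion}
\end{equation}
where
\begin{equation}
 \chi(y)=2y\int d\beta\,d\alpha\,h\,\phi(\beta y+\alpha\xi).
\end{equation}
The subtraction in $\psi_0$ imposes the soft pion theorem, as in Ref.~\cite{soft}.
For $\phi=x$ and $t=0$ it gives $\psi_0=2(y^2-\xi^2)$, so the pion D-term is $-1$.

The vertices of the dressed $U$ quark are
\begin{equation}
 \Gamma_0=Z\ns\phi+3\lambda\big(Q[\phi]+\Pi[\psi_0]+\Pi_c[\psi_0]\big),\qquad
 \Gamma_1=Z\ns\phi-\lambda Q[\phi]+2\lambda\,\Pi[\psi_1],
 \label{eq:dressed}
\end{equation}
where $Z=1-\partial\Sigma/\partial\slashed p$ at $\slashed p=m$.
They are reduced by Eq.~\eqref{eq:reduce} and inserted into Eq.~\eqref{eq:nucleon}.
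This specifies $H^{u,d}$ and $E^{u,d}$ in all kinematic regions.

\section{Analytic Results and Discussion}
\label{sec:res}

\subsection{Model Parameters}

Where numbers are quoted, we take $M=0.938$~GeV, $m=0.38$~GeV and $Z=0.8$ from Ref.~\cite{Zhang}.
The value of $Z$ fixes $\lambda$.
The derivations require $M<m+m_D$, $m_D<2m$, $m_\pi>0$ and $\Delta>0$.
These conditions hold for the values $m_D=0.70$~GeV, $m_\pi=0.14$~GeV and $m_R=1$~GeV used there.

\subsection{GPDs and Form Factor Consistency}

\subsubsection{Support and Polynomiality}

The variable $z$ is a convex combination of $y$, $\xi$ and $-\xi$.
No step therefore increases $\max(|y|,|\xi|)$, and the GPDs vanish for $|x|>1$.

For $\phi=x^j$, Eqs.~\eqref{eq:master}, \eqref{eq:reduce} and \eqref{eq:pion} map polynomials in $(y,\xi)$ to polynomials.
The nucleon amplitude reduces to $\ns V+G/M$ and is homogeneous of degree $j+1$ in $n$.
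Hence $V$ and $G$ have degrees $j$ and $j+1$ in $(y,\xi)$.
They are even in $\xi$, because each loop is invariant under $q\to-q$ combined with $a\leftrightarrow b$, $\mu\leftrightarrow\nu$ and reversal of the $\gamma$ matrices.
At $y=1$, the moments of $H$ and $E$ are $V+G$ and $-G$.
This is polynomiality to all orders, including the cancellation of $\xi^{j+1}$ in $H+E$.

\subsubsection{Continuity}
\label{sec:cont}

For $0<|\xi|<1$, the GPDs are Lipschitz continuous in $x$.
In particular, the CFFs are finite at the model scale.

To show this, note that the part of a diagram outside a given line acts on each coefficient $\psi$ of its vertex as $\int dy\,g(y)\psi(y)$.
We follow the kernel $g$ inward from the nucleon to the operator, where it becomes the GPD.
We use one elementary fact.
Let $c$ be analytic on the triangle, and let the corner values $y,\xi,-\xi$ of $z$ be distinct.
Then $\int da\,db\,c\,\delta(x-z)$ is smooth in $(x,y)$ except where $x$ equals a corner value $x_0$.
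If $c$ vanishes to order $p$ at that corner, the expressions on the two sides differ by an integral over a nearby segment of length $O(|x-x_0|)$.
The difference is thus $O(|x-x_0|^{p+1})$, and the function is $C^p$.

(i) \emph{Nucleon loop.}
Here $y=1$ and $g=g_0-g_1'$, where $g_0$ and $g_1$ come from the $\psi$ and $\psi'$ terms of Eq.~\eqref{eq:master}.
By Eq.~\eqref{eq:smooth}, $g_0$ is $C^1$.
The $w'$ term has a constant numerator in this loop and does not contribute to $g_1$, so $g_1$ is $C^2$.
Thus $g$ is Lipschitz with compact support.

(ii) \emph{Diquark loops and $Q$.}
We write $\psi'(z)=\xi^{-1}\partial_\alpha\psi(z)$ and integrate by parts at fixed $\beta$.
The spectator factor $\beta^2$ survives.
The loop becomes a finite sum of terms $y^k\int\beta^2d\omega\,\psi(\beta y+\alpha\xi)$, with finite measures $d\omega$ on the closed triangle.
Each term maps $g$ to
\begin{equation}
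 \int\beta\,d\omega(\beta,\alpha)\,\big[y^kg(y)\big]_{y=(x-\alpha\xi)/\beta},
\end{equation}
which is again Lipschitz.

(iii) \emph{The reduction of $Q$.}
The weight of $G$ in Eq.~\eqref{eq:Q} contains $\beta^2(1-\beta)[(1-\beta)y-\alpha\xi]$, which vanishes to second order at all three corners.
For $|y|\le|\xi|/2$, the kernel of $G$ is therefore $C^2$ in $(x,y)$.
The kernels of $G(0)$ and of $\tilde G=\int_0^1ds\,G'(sy)$ are then Lipschitz in $x$, uniformly in this range.
We split $g$ smoothly into a part supported in this range and a part that vanishes near $y=0$.
For the second part, $g/y$ is Lipschitz and step (ii) applies.

(iv) \emph{Pion terms.}
The terms $\Pi$ and $\Pi_c$, after the reduction, contain at most one derivative of $\psi_I$.
The same integration by parts makes them finite measures acting on $\psi_I$.
The kernel of $\chi(y)$ is $(2y/|\xi|)\int d\beta\,h(\beta,(x-\beta y)/\xi,t)$.
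It is Lipschitz in $x$, uniformly for $|y|\le1$, which completes the proof.

Both polynomiality and continuity also hold with $W_{\rm imp}$.

\subsubsection{Sum Rules}

For $\phi=1$ and $q=0$, inserting $\ns$, $2y$ or $-2yg^{\mu\nu}$ into a free propagator differentiates it along $n$.
With $W_{\rm con}$ the same is true of a regulated line.
The external momentum can be routed through either line of a loop, so either insertion gives $n\cdot\partial\Sigma$.
The residue condition turns this into the free vertex of the parent.
The weights in Eqs.~\eqref{eq:dressed} and \eqref{eq:nucleon} then give $N_u+N_d=3$ and $N_u-N_d=1$.

For $\phi=x$ we adapt the equivalence principle argument~\cite{KO}.
In position space $\zeta$, define
\begin{equation}
 X=\varepsilon\cdot\partial+\Omega,\qquad
 \varepsilon^\mu=n^\mu(n\cdot\zeta)(1-iq\cdot\zeta)+\tfrac i2\,q^\mu(n\cdot\zeta)^2 .
\end{equation}
Here $\Omega$ generates the local Lorentz rotation given by the antisymmetric part of $\partial_\mu\varepsilon_\nu$.
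For a spinor, $\Omega=\frac18[\gamma^\mu,\gamma^\nu]\partial_\mu\varepsilon_\nu$.
The symmetric part is $n_\mu n_\nu(1-iq\cdot\zeta)$, and $\partial\cdot\varepsilon=0$.
Let $K_0$ be a free inverse propagator.
Up to $O(q^2)$, the commutator $[X,K_0]$ is the vertex $y\ns$ for spin $\frac12$ and $2y^2$ for spin 0.
For spin 1 it is $-2y^2g^{\mu\nu}$ plus a fixed multiple of $y(n^\mu q^\nu-q^\mu n^\nu)$.
We call these vertices minimal.
They do not depend on the mass.

Suppose that both constituents of a loop have minimal isoscalar vertices through $O(q)$.
The insertion into each regulated line is then minus its commutator with $X$.
The couplings are local and Lorentz invariant, so the commutator obeys the product rule on the two lines.
The insertions therefore add up to $[X,K]$, where $K$ is the inverse propagator of the parent.
The residue condition gives $K=K_0+K_0RK_0$ with $R$ regular on shell, plus a term $p^\mu R'p^\nu$ for spin 1.
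The commutators of the extra terms retain an outer factor $K_0$, $p_2^\mu$ or $p_1^\nu$, and vanish on shell.
Thus $[X,K]=[X,K_0]$ on shell.
The structures kept in our reduction are independent on shell through $O(q)$, so the reduced vertex of the parent is minimal too.

The bare quark and the pion vertex of Eq.~\eqref{eq:pion} are minimal.
It follows in turn that the dressed quark, both diquarks and the nucleon are minimal.
By Eq.~\eqref{eq:gff},
\begin{equation}
 A(0)=1,\qquad B(0)=0 .
\end{equation}
With $W_{\rm imp}$, the argument still applies to the dressed quark.
In that case the cloud leaves $N_{u,d}$, $A(0)$ and $B(0)$ at their core values.

\subsection{Effects of the Pion Cloud}

At $t=0$, let $r$ denote $1-\beta$ in $Q$ and $\beta$ in $\Pi$.
In the forward limit it is the momentum fraction of the pion.
Both loops then involve
\begin{equation}
 J_j(r)=\int_0^\infty dT\,T^{-j}\,w\big(T(1-r)\big)\,e^{-T[r^2m^2+(1-r)m_\pi^2]} .
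\end{equation}
Rescaling $T$ by $1-r$ and differentiating gives
\begin{equation}
 J_1'(r)=-m^2\,\frac{r(2-r)}{1-r}\,J_0(r),\qquad J_1(1)=0 .
 \label{eq:J}
\end{equation}
This holds for any bounded regulator $w\ge0$ with $w=O(T)$ at small $T$.

We set $\xi=0$ in Eqs.~\eqref{eq:Q} and \eqref{eq:Pi}, integrate the $\psi'$ term by parts, and use Eq.~\eqref{eq:J}.
The two loops give the same positive density $\rho$ in $H$, and densities $e_q$ and $e_\pi$ in $E$:
\begin{equation}
 \rho=\lambda r\,(J_1+r^2m^2J_0),\qquad e_q=-2\lambda m^2r^3J_0,\qquad e_\pi=2\lambda m^2r^2(1-r)J_0 .
 \label{eq:dens}
\end{equation}
Let $\otimes$ denote the Mellin convolution, and let $s=\rho\otimes q_\pi$, with support in $x>0$.
The forward GPDs of the dressed quark are
\begin{align}
 H_Q^0&=Z\delta(1-x)+3\rho(1-x)+3[s(x)-s(-x)],\nonumber\\
 H_Q^1&=Z\delta(1-x)-\rho(1-x)+2[s(x)+s(-x)],
\end{align}
with $1-Z=3\int\rho\,dr$.
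The $E_Q^I$ follow by dropping the $\delta$ function and replacing $\rho(1-x)\to e_q(1-x)$ and $s\to e_\pi\otimes q_\pi$.
The identity $(1-r)e_q+re_\pi=0$ gives $B_Q(0)=0$, an explicit check of the general argument.

The matrix element of $\sigma^{nq}$ at first order in $q$ defines the transversity distribution $h_1$ of the core.
The nucleon GPDs at $\xi=t=0$ are therefore
\begin{equation}
 H^I=H_Q^I\otimes H_{\rm core}^I,\qquad
 E^I=H_Q^I\otimes E_{\rm core}^I+\frac Mm\,E_Q^I\otimes h_1^I .
 \label{eq:forward}
\end{equation}
The proton now contains antiquarks, with $\int dx\,(\bar d-\bar u)=\frac23(1-Z)=0.13$.
This is the familiar chiral quark model relation~\cite{EHQ}; the measured value is $0.118\pm0.012$~\cite{E866}.

Equation~\eqref{eq:forward} also shows why the cloud has to be resolved.
A multiplicative vertex correction replaces $E_Q$ by $F_2^{q,\rm VC}(0)\,\delta(1-x)$.
It shifts $B(0)$ by $(M/m)\sum_qF_2^{q,\rm VC}(0)\int dx\,x\,h_1^q$, which need not vanish.
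In the resolved cloud, the struck pion cancels the shift from the struck quark exactly.

The remaining results are conveniently written with the positive measure
\begin{equation}
 d\nu=\lambda m^2\,\frac{r^2J_0(r)}{1-r}\,dr,\qquad 0<r<1 .
\end{equation}
The anomalous magnetic moments of the dressed quarks, in units of $e/2m$, are $\kappa_{U,D}=\frac16\int E_Q^0\pm\frac12\int E_Q^1$.
Equations~\eqref{eq:J} and \eqref{eq:dens} give
\begin{equation}
 1-Z=\frac32\int r(4-3r)\,d\nu,\qquad
 \kappa_U=4\int(1-r)^2d\nu,\qquad
 \kappa_D=-2\int(1-r)(2-r)\,d\nu .
 \label{eq:moments}
\end{equation}
The cloud changes $F_2^p(0)$ by $(M/m)(\kappa_U\,\delta u+\kappa_D\,\delta d)$, where $\delta q=\int dx\,h_1^q$.
This is positive for $\delta u>0>\delta d$.
The enhancement that motivated the vertex correction of Ref.~\cite{Zhang} is thus retained, without a conflict with $J=\frac12$.

\subsection{Further Results with the Pion Cloud}

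\subsubsection{The D-Term}

For $\phi=x$, the last term of Eq.~\eqref{eq:reduce} is $\xi^2D_Q(t)/m$.
We evaluate it for $\Gamma_0$ at $t=0$, using $\psi_0(\alpha\xi)=-2\xi^2(1-\alpha^2)$ and $da\,db=\frac12d\beta\,d\alpha$.
The quark, pion and contact terms give, in this order,
\begin{align}
 \frac{D_Q(0)}{3\lambda}&=-\frac23m^2\!\int dr\,r^4J_0+2m^2\!\int dr\,r\Big[1-r-\frac{(1-r)^3}3\Big]J_0-\frac23J_1(0)\nonumber\\
 &=\frac23\Big[m^2\!\int dr\,(2r-3r^3)J_0-J_1(0)\Big].
 \label{eq:DQ}
\end{align}
By Eq.~\eqref{eq:J}, $\lambda J_1(0)=\int d\nu\,(2-r)/r$.
Hence
\begin{equation}
 D_Q(0)=-2\int(1+3r-3r^2)\,d\nu=-2\int\big[r(4-3r)+(1-r)\big]\,d\nu .
\end{equation}
Equation~\eqref{eq:moments} gives $\kappa_U+2\kappa_D=-4\int(1-r)\,d\nu$, and we obtain
\begin{equation}
 \boxed{\;D_Q(0)=-\frac43(1-Z)+\frac12(\kappa_U+2\kappa_D)<-\frac43(1-Z).\;}
 \label{eq:main}
\end{equation}
The first term equals $-2\int dx\,(\bar d-\bar u)$.
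The D-term of the dressed quark is thus fixed by the flavor asymmetry of the sea and by the magnetic moments.
The coupling, the pion mass, the regulator $w$ and the shape of $h$ have all dropped out.

Chiral perturbation theory provides an independent check of Eq.~\eqref{eq:DQ}.
With $\eta=m_\pi/m$, the nonanalytic terms come from the unregulated parts $m^2J_0\to[r^2+(1-r)\eta^2]^{-1}$ and $J_1(0)\to-\ln\eta^2$.
The integral of $2r\,m^2J_0$ contains $-\ln\eta^2+\pi\eta/2$, and that of $r^3m^2J_0$ contains $\eta^2\ln\eta$.
The leading logarithms cancel, leaving
\begin{equation}
 D_Q(0)\big|_{\rm nonanalytic}=\frac{m\,m_\pi}{16\pi f_\pi^2}-\frac{3m_\pi^2}{8\pi^2f_\pi^2}\ln\frac{m_\pi}m+\dots
\end{equation}
Both coefficients agree with Eq.~(16) of Ref.~\cite{ADGP} for a fermion of mass $m$ with $g_A=1$ and $c_{1,2,3}=0$.

For the nucleon, we insert
$\Gamma_0[x]=A_Q\,y\ns+B_Q\,y\,i\sigma^{nq}/2m+\xi^2D_Q/m$
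into Eq.~\eqref{eq:nucleon}.
The insertion $\Gamma_0=1$ defines the scalar form factor $F_S(t)$ of the core.
Its value $g_S=F_S(0)$ is the scalar charge, which is 3 for nonrelativistic quarks.
Since $A_Q(0)=1$ and $B_Q(0)=0$,
\begin{equation}
 D(0)=D_{\rm core}(0)-g_S\,\frac Mm\Big[\frac43(1-Z)-\frac12(\kappa_U+2\kappa_D)\Big].
 \label{eq:DN}
\end{equation}
With the parameters above, the cloud contribution satisfies
\begin{equation}
 \frac{D(0)-D_{\rm core}(0)}{g_S}<-0.65 .
\end{equation}
For $g_S>0$, its sign agrees with the form factor calculations of Ref.~\cite{WFD} and with the expectation of Ref.~\cite{Cheng}.

\subsubsection{ERBL Sensitivity}

Reference~\cite{Zhang} suggested that the omitted diquark GDA term may account for its deviation from the extracted $\mathrm{Re}\,\mathcal H$.
We can determine how this term scales at fixed $t$ and small $\xi>0$.
We take $W_{\rm imp}$, a bare or multiplicatively corrected quark vertex, and the diquark reduction of Sec.~\ref{sec:model}.

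In the nucleon loop, a diquark with $|y|<\xi$ has $\beta=y-\alpha\xi\le2\xi$.
Equation~\eqref{eq:smooth} then gives $g_0=O(\xi^2)$ and $g_1'=O(\xi)$ for the kernels of Sec.~\ref{sec:cont}.
Consider a diquark tensor with $k$ factors of $n$.
For $k\ge1$ we have $g_1=0$, because $\ns^2=0$.
If $\phi$ is homogeneous of degree $j$ in $(x,\xi)$, the coefficient of this tensor has the form $\xi^{j+1-k}\Psi(y/\xi)$.
The region $|y|<\xi$ thus contributes $O(\xi^{j+3})$ for $k=0,1$ and $O(\xi^{j+2})$ for $k=2$.

For $\phi=1$ we have $j=0$, and the tensor $n^\mu n^\nu$ is absent.
For $\phi=C$ we have $j=-1$.
In this case the denominators in the diquark loop are
\begin{equation}
 \xi-z=2a\xi+\beta(\xi-y),\qquad \xi+z=2b\xi+\beta(\xi+y).
\end{equation}
They are positive, and $ab\beta^2/(\xi\mp z)^2$ grows at most as $(\xi\mp y)^{-1/2}$.
Hence $\Psi$ is real and integrable.
The diquark GDA term therefore contributes
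\begin{equation}
 \delta F_{1,2}=O(\xi^3),\qquad \delta\,\mathrm{Im}\,\mathcal H=0,\qquad \delta\,\mathrm{Re}\,\mathcal H=O(\xi),
\end{equation}
where the last estimate improves to $O(\xi^2)$ in the scalar channel.
This is consistent with the weak $\xi$ dependence of the zeroth moment observed in Ref.~\cite{Zhang}.
It also shows that this term cannot produce an offset in $\mathrm{Re}\,\mathcal H$ that survives at small $\xi$.

The pion cloud does produce such an offset.
Write $G(0)=d_j(t)\,\xi^{j+1}$ for $\phi=x^j$ in $\Gamma_0$, so that $d_1=D_Q$.
In the ERBL region, $C=2\sum_{j\,\rm odd}x^j/\xi^{j+1}$.
The last term of Eq.~\eqref{eq:reduce} then adds to $\mathcal H^0$ the $\xi$-independent constant
\begin{equation}
 \delta\mathcal H^0(t)=\frac{2M}m\,F_S(t)\sum_{j\,\rm odd}d_j(t).
\end{equation}
The series converges because the kernel of $G(0)$ is Lipschitz and vanishes at $x=\pm\xi$.

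Every $d_j(0)$ with odd $j$ is negative.
The quark term is $-6\lambda m^2\int da\,db\,(1-\beta)\alpha^{j+1}I_0<0$.
For the pion, $\psi_0(\alpha\xi)=-\xi^{j+1}[p(1)-p(\alpha)]$, where $p$ is a polynomial in $\alpha^2$ with nonnegative coefficients because $h\ge0$.
The pion and contact terms add up to
\begin{equation}
 \frac{3\lambda}4\int_{-1}^1d\alpha\,[p(1)-p(\alpha)]\Big[2m^2\!\int_0^{1-|\alpha|}\!dr\,rJ_0-J_1(0)\Big].
\end{equation}
The last bracket is negative by Eq.~\eqref{eq:J}, since $(2-r)/(1-r)>2$.
It follows that
\begin{equation}
 \frac{\delta\mathcal H^0(0)}{g_S}<\frac{2M}m\,D_Q(0)<-\frac{8M}{3m}(1-Z)\simeq-1.3 .
\end{equation}
This isoscalar constant enters the proton CFF with the charge weight $5/18$.
It is absent when the cloud is represented by a vertex correction.

\section{Summary and Outlook}
\label{sec:sum}

We have constructed the unpolarized nucleon GPDs with composite scalar and axial-vector diquarks and a pion cloud resolved into quarks and antiquarks.
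The GDA regions are included without additional input.
The GPDs satisfy polynomiality and the number, momentum and angular momentum sum rules exactly, and their continuity gives finite CFFs without evolution.

The resolved cloud gives the dressed quark a negative D-term, which Eq.~\eqref{eq:main} ties to the sea asymmetry and the anomalous magnetic moments.
Equation~\eqref{eq:DN} carries this result over to the nucleon.
In the CFF, the diquark GDA term vanishes at small skewness, while the cloud leaves a finite constant.

The results are exact within the model, which has several limitations.
The constituents are treated in the pole approximation, and the cloud at one loop with a regulator on the pion line only.
Scalar--axial transitions and scalar meson exchange in the $t$ channel~\cite{FC} are omitted.
Pion exchange between different quarks is also omitted, so the chiral nonanalytic terms are correct for the dressed quark but not for the nucleon as a whole~\cite{TK}.
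Positivity bounds have not been imposed.
Finally, we have not evaluated $g_S$, $D_{\rm core}$ or the evolved CFFs numerically, and we make no claim about agreement with Compton scattering data.
Equations~\eqref{eq:master}, \eqref{eq:nucleon} and \eqref{eq:dressed} supply the model input for that comparison.

\end{document}
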